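\documentclass[aps,prd,twocolumn,nofootinbib,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Rc}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\DQ}{\Delta\hat Q_5}
\newcommand{\RR}{R\,{}^*\!R}
\allowdisplaybreaks

\begin{document}

\title{Black hole horizons as the source of the helicity anomaly in unequal-mass mergers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute analytically the Chern-Pontryagin integral that governs the anomalous violation of electromagnetic helicity in black hole mergers of small mass ratio $q$. The calculation includes the horizon contribution, which dominates the effect and was previously accessible only through simulations. For a non-spinning body captured by a Kerr black hole we obtain a closed formula at first order in $q$, for any inclination, any eccentricity and any subextremal spin $\chi$. It depends only on the latitude and momentum with which the body crosses the horizon. The effect is linear in $q$, whereas the circular polarization of the gravitational waves and the recoil are quadratic. In head-on collisions along the spin axis it reverses sign near $\chi=0.98$ and then grows as $(1-\chi^2)^{-1/2}$. If the small body is itself a spinning black hole, a finite contribution survives in the limiting geometry $q\to0$. For spins up to $\sqrt3/2$ we prove that it vanishes only when the spin has no component along the direction of the collision.
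\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Gravity acts on the vacuum of a quantum field. It can create particles \cite{Parker,Hawking}, and it can also spoil conservation laws that hold classically. The helicity of the free electromagnetic field is an example. It is the Noether charge of electric-magnetic duality rotations, and in a curved background its expectation value changes by \cite{AdRNS}
\begin{equation}
\DQ=-\frac{\hbar}{96\pi^2}\int d^4x\sqrt{-g}\;\RR\, ,
\label{anomaly}
\end{equation}
where $\RR\equiv R_{abcd}{}^*R^{abcd}$. The integral, known as the Chern-Pontryagin, is a pseudo-scalar that measures the handedness of the spacetime.

Over the exterior of a system of black holes (BHs), Eq.~(\ref{anomaly}) is the sum of a flux through null infinity and a flux through the event horizon. The first is proportional to the net circular polarization $V_{\rm GW}$ of the emitted gravitational waves \cite{PRL,dR21}. Sanchis-Gual and del Rio \cite{SGdR} used mirror symmetry to identify the binaries for which (\ref{anomaly}) can be non-zero, and evaluated it with numerical relativity for comparable masses. Their results suggest that the effect is tied to the recoil of the remnant and that it is largest in very eccentric collisions. Later work has concentrated on the radiative term. It has been inferred from observed events \cite{CB25,CB26} and found to correlate linearly with the recoil along the final spin \cite{Leong}. A related helicity flux has been studied with multipole methods \cite{Faye}.

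The radiative term is, however, a very small part of the effect. The chiral mergers of Ref.~\cite{PRL} have totals $|\DQ|/\hbar$ between $0.02$ and $0.08$, to which the waves contribute about $10^{-4}$ or less. The rest is attributed to the horizon. Analytically, this term is known to vanish for isolated horizons \cite{PRL}, and the anomalous current of a stationary Kerr BH has been constructed \cite{Frolov}. To our knowledge the horizon term has not been evaluated analytically for any merger that lacks mirror symmetry.

In this paper we evaluate it for mergers of small mass ratio $q=m/M$. Let a Kerr BH have mass $M$, spin $\chi=a/M<1$, horizon radius $r_+$, angular velocity $\Omega_H$ and surface gravity $\kappa$. Suppose it captures a non-spinning body of energy $E$ and axial angular momentum $L$, which enters at polar angle $\theta$ with polar momentum $p_\theta$. We show that at first order in $q$ the \emph{complete} integral (\ref{anomaly}) is
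\begin{equation}
\frac{\DQ}{\hbar}=-\frac{1}{6\pi Mr_+}\left[\cA\,\frac{E-\Omega_HL}{\kappa}+\cB L+\cC\,p_\theta\right],
\label{main}
\end{equation}
where $\cA$, $\cB$ and $\cC$ are the elementary functions of $\chi$ and $\theta$ given in (\ref{ABC}). We then show that a spinning companion gives a contribution of order $q^0$, and determine its sign and size for moderate spins.

We rely on several existing ideas. The setting is that of the physical-process first law \cite{HH,GaoWald}. The reduction of a topological density to a horizon integral was carried out for the Gauss-Bonnet density of stationary BHs in \cite{PrabhuStein}, and proposed for the Pontryagin density in \cite{YSY}. The permanent displacement of the horizon generators that appears below is the black hole memory of \cite{Donnay,RahmanWald}. For spinning companions we use the limiting event horizon of Emparan, Mart\'inez and Zilh\~ao \cite{EM,EMZ}.

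We use units $G=c=1$, signature $(-,+,+,+)$ and ${}^*R^{abcd}=\frac12\epsilon^{abef}R_{ef}{}^{cd}$ with $\epsilon_{tr\theta\phi}>0$. The opposite orientation reverses the sign of $\DQ$ throughout.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Mirror symmetry and the horizon flux}
\label{sec:flux}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The region of integration in (\ref{anomaly}) requires some care. For a Kerr BH, with $z=\cos\theta$,
\begin{equation}
\RR=-\frac{96M^2a\,rz\,(3r^2-a^2z^2)(r^2-3a^2z^2)}{(r^2+a^2z^2)^6}\, .
\label{kerr}
\end{equation}
This is odd under the mirror reflection $z\to-z$. Its integral vanishes between two mirror-symmetric slices, but not between two arbitrary ones. We therefore integrate over the exterior of the event horizon $H$, between slices $\Sigma_\mp$ in the far past and future that respect the mirror symmetry of the initial and final Kerr BHs. The result does not depend on which such slices are chosen.

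Consider a linear perturbation $h_{ab}$ of a subextremal Kerr BH. Its source is a smooth conserved stress tensor $T_{ab}$ that crosses $H$ during a finite interval of advanced time $v$. We use ingoing Kerr coordinates with a corotating angle $\phi$, so that $\ell=\partial_v$ generates $H$. We choose the gauge so that $H$ remains the event horizon and $\ell$ remains tangent to its generators. Then $h_{ab}\ell^b=\alpha\,\ell_a$ on $H$ for some function $\alpha$.

As in the physical-process first law, we assume that the BH is stationary in the far past and future. Explicitly, as $v\to\pm\infty$,
\begin{equation}
h=\delta_\pm g+\mathcal L_{\xi_\pm}g+\text{remainder},
\label{relax}
\end{equation}
where $\delta_\pm g$ is a change of $M$ and $a$, and $\xi_\pm$ are gauge vectors that preserve $H$ and map generators to generators. The remainder and its derivatives are assumed to decay integrably along $H$ and to drop out of the integrals over $\Sigma_\pm$ below. Outgoing waves and distant matter are compatible with this, because those integrals are weighted by the background curvature, which falls off as $r^{-3}$. For the same reason a large sphere contributes nothing, provided $\nabla\xi_\pm$ and the perturbation $\delta\Gamma$ of the connection stay bounded.

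The first-order change in (\ref{anomaly}) is linear in $(h,\xi_\pm)$. It is invariant under rotations about the spin axis and odd under the mirror reflection. \emph{Only the axisymmetric, mirror-odd part of the perturbation contributes}, and we keep only this part. In particular $\delta_\pm g$ drops out.

Let $\Rc$ be the curvature two-form and $P=\Tr\Rc\wedge\Rc=\frac12\RR\,\sqrt{-g}\,d^4x$. Its variation is $\delta P=2\,d\Tr(\delta\Gamma\wedge\Rc)$. A pure gauge perturbation has $\delta\Gamma=\iota_\xi\Rc+d_\nabla(\nabla\xi)$, so that the Bianchi identity gives\footnote{For a Killing vector the left-hand side vanishes, and this is the identity behind Bott's localization formula \cite{Bott}.}
\begin{equation}
2\Tr(\delta\Gamma\wedge\Rc)=\iota_\xi P+2\,d\Tr(\nabla\xi\,\Rc)\, .
\end{equation}
The mirror-symmetric slices of the perturbed metric are displaced by $-\xi_\pm$, and this displacement cancels the term $\iota_\xi P$ on $\Sigma_\pm$. Stokes' theorem leaves
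\begin{equation}
\delta\!\int\! P=2\!\int_H\!\Tr(\delta\Gamma\wedge\Rc)-2\left[\oint\Tr(\nabla\xi\,\Rc)\right]^+_- .
\label{stokes}
\end{equation}
Here $H$ is oriented by $dv\wedge d\theta\wedge d\phi$, and the last term is evaluated on the spheres $\Sigma_\pm\cap H$, oriented by $d\theta\wedge d\phi$.

To evaluate the traces, take an oriented orthonormal basis $e_A$ on the spheres of constant $v$, and a null normal $n$ with $n\cdot\ell=-1$. For $X$ tangent to $H$ write
\begin{equation}
\nabla_X\ell=\omega(X)\,\ell+K(X)\, ,
\end{equation}
with $K(X)$ tangent to the spheres. Then $\omega(\ell)=\kappa$. The symmetric tensor $K_{AB}$ is half the rate of change of the metric of the spheres, and its trace is the expansion $\vartheta$. In the background $K=0$ and $\iota_\ell d\omega=0$. We write $\varpi=d\omega(e_1,e_2)$, and denote by $k$ and $D_A$ the Gaussian curvature and the covariant derivative of the spheres.

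The background map $\Rc(e_1,e_2)$ is block triangular in the basis $(\ell\,|\,e_A\,|\,n)$. Its diagonal blocks are $(\varpi,\,k\epsilon_{AB},\,-\varpi)$. The maps $\Rc(\ell,e_A)$ are null rotations,
\begin{equation}
\ell\mapsto0,\qquad e_B\mapsto c_{AB}\ell,\qquad n\mapsto c_{AB}e_B\, .
\end{equation}
The cyclic identity gives $c_{12}-c_{21}=-\varpi$, and $R_{AB}=0$ gives $c_{AB}+c_{BA}=-k\delta_{AB}$.

Since $\delta\Gamma$ is symmetric, $\delta\Gamma(\ell)X=\delta\omega(X)\ell+K(X)$. Hence $\delta\Gamma(\ell)$ is also block triangular. Its trace is $\frac12\partial_vh^a{}_a=\dot\alpha+\vartheta$, where a dot means $\partial_v$, so its diagonal blocks are $(\delta\kappa,\,K_{AB},\,\dot\alpha-\delta\kappa)$. Moreover, the $e_B$ component of $\delta\Gamma(e_C)\ell$ and the $n$ component of $\delta\Gamma(e_C)e_B$ both equal $K_{CB}$. It follows that
\begin{align}
\Tr[\delta\Gamma(\ell)\,\Rc(e_1,e_2)]&=\varpi\,(2\delta\kappa-\dot\alpha)\, ,\nonumber\\
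\Tr[\delta\Gamma(e_C)\,\Rc(\ell,e_A)]&=2c_{AB}K_{CB}\, ,\nonumber
\end{align}
and antisymmetrizing,
\begin{equation}
\Tr(\delta\Gamma\wedge\Rc)(\ell,e_1,e_2)=\varpi\,(2\delta\kappa-\dot\alpha-\vartheta)\, .
\label{trace1}
\end{equation}

On $H$ we have $\xi_\pm=f_\pm\ell+Y_\pm$, with $Y_\pm$ tangent to the spheres and independent of $v$. Then $\nabla_\ell\xi_\pm=\beta_\pm\ell$, where $\beta_\pm=\dot f_\pm+\omega(\xi_\pm)$. The map $\nabla\xi_\pm$ is block triangular too. Because $h(\ell,n)=-\alpha$, its diagonal blocks are $(\beta_\pm,\,DY_\pm,\,\alpha-\beta_\pm)$. Thus, on the two spheres,
\begin{equation}
\Tr(\nabla\xi_\pm\,\Rc)=(2\beta_\pm-\alpha)\,d\omega+k\,dY_\pm\, ,
\label{trace2}
\end{equation}
where $dY$ is the exterior derivative of the one-form $Y_A$.

The function $\alpha$ cancels between (\ref{trace1}) and (\ref{trace2}). Defining
\begin{gather}
Y=Y_+-Y_-\, ,\qquad \Theta=\int\vartheta\,dv\, ,\nonumber\\
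\beta=\beta_+-\beta_--\int\delta\kappa\,dv\, ,
\end{gather}
we obtain
\begin{equation}
\frac{\DQ}{\hbar}=\frac{1}{24\pi^2}\oint\big[(\Theta+2\beta)\,d\omega+k\,dY\big]\, .
\label{memory}
\end{equation}
The spacetime integral has become an integral over one sphere. It involves only the permanent changes of the horizon: the displacement $Y$ of its generators, their relative boost $\beta$, and the local growth of area $\Theta$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Analytical results for unequal-mass BHs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

These permanent changes can be found without solving for the exterior perturbation. On $H$, Einstein's equations imply the Raychaudhuri and Damour equations \cite{Damour,GJ}. Their linearized forms are
\begin{align}
\dot\vartheta&=\kappa\vartheta-8\pi T_{\ell\ell}\, ,\label{ray}\\
\delta\dot\omega_A+\vartheta\,\omega_A&=D_A(\delta\kappa+\vartheta)-D^BK_{AB}+8\pi T_{\ell A}\, .\label{dns}
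\end{align}
The end states follow from (\ref{relax}). The metric of the spheres changes by a Lie derivative, so $\int K_{AB}\,dv=D_{(A}Y_{B)}$. At fixed $\ell$, a gauge vector changes $\omega$ by $\mathcal L_{\xi_\pm}\omega+d\dot f_\pm=d\beta_\pm+\iota_{Y_\pm}d\omega$. With $\cE=\int T_{\ell\ell}\,dv$ and $\cP_A=\int T_{\ell A}\,dv$, integration over $v$ gives
\begin{align}
\Theta=D_AY^A&=8\pi\cE/\kappa\, ,\label{c1}\\
D_A\beta+(\iota_Yd\omega)_A+\Theta\,\omega_A&=D_A\Theta-D^BD_{(A}Y_{B)}\nonumber\\
&\quad+8\pi\cP_A\, .\label{c2}
\end{align}

We now set $r_+=1$ and define
\begin{gather}
s=\frac{a}{r_+}=\frac{\chi}{1+\sqrt{1-\chi^2}}\, ,\qquad \sigma=1+s^2z^2,\nonumber\\
\sigma_1=1+s^2,\qquad \gamma=\frac{1-6s^2+s^4}{4\sigma_1^2}\, .
\end{gather}
The Kerr horizon has metric $\sigma_1(dz^2/F+F\,d\phi^2)$. With a prime denoting $\partial_z$, its data are
\begin{gather}
F=\frac{\sigma_1(1-z^2)}{\sigma}\, ,\quad k=-\frac{F''}{2\sigma_1}\, ,\quad \kappa=\frac{1-s^2}{2\sigma_1}\, ,\nonumber\\
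\omega_z=\frac{s^2z}{\sigma}\, ,\qquad w\equiv\omega_\phi=-sF\Big(\frac1\sigma+\kappa\Big)\, .
\label{data}
\end{gather}
For axisymmetric fields, (\ref{c1}) and (\ref{c2}) reduce to
\begin{align}
(Y^z)'&=\Theta\, ,\label{o1}\\
\tfrac12F^2(Y^\phi)'&=\Pi-wY^z\, ,\label{o2}\\
\beta'&=w'Y^\phi+\frac{F''}{2F}Y^z-\omega_z\Theta+8\pi\cP_z\, ,\label{o3}
\end{align}
where $\Pi=8\pi\int_{-1}^z\cP_\phi\,dz$. The $\phi$ component has been integrated once, using regularity at $z=-1$. Since $\Theta$ and $\cP_\phi$ are odd in $z$, both $Y^z$ and $\Pi$ vanish at the two poles, as do $F$ and $w$.

The orientation $dz\wedge d\phi$ is opposite to that of (\ref{memory}). Hence $\DQ/\hbar=-W/12\pi$, with
\begin{equation}
W=\int_{-1}^1dz\left[(\Theta+2\beta)\,w'-\tfrac12F''\,(FY^\phi)'\right].
\end{equation}
Introduce $S=FF''-\frac12F'^2+2$. It satisfies $S'=FF'''$, and it vanishes at the poles because $F'(\pm1)=\mp2$. Two integrations by parts turn the last term of $W$ into $-\frac12S\,(Y^\phi)'$. Likewise $2\beta w'$ becomes $-2w\beta'$. Inserting (\ref{o3}) and integrating $-(w^2)'Y^\phi$ by parts, we find
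\begin{align}
W=\int_{-1}^1dz\Big[&(w'+2w\omega_z)\Theta-\frac{wF''}{F}Y^z\nonumber\\
&+\big(w^2-\tfrac12S\big)(Y^\phi)'-16\pi w\cP_z\Big]\, .
\end{align}
By (\ref{o2}), the two terms containing $Y$ add up to $\cB'\,\Pi-U'Y^z$, where $\cB$ and $U$ are the odd functions defined by
\begin{align}
\cB'&\equiv\frac{2w^2-S}{F^2}=2s^2\left[\frac{4}{\sigma^2}+\frac{1-3s^2}{\sigma_1\sigma}+\gamma\right],\\
U'&\equiv w\Big(\frac{F''}{F}+\cB'\Big)\nonumber\\
&=s\Big(\frac1\sigma+\kappa\Big)\left[\frac{3-6s^2-s^4}{2\sigma}+2\sigma_1\gamma\right].
\end{align}
A last integration by parts leaves only the sources:
\begin{equation}
W=8\pi\int_{-1}^1dz\left[\frac{\cA}{\kappa}\,\cE-\cB\,\cP_\phi-\cC\,\cP_\theta\right],
\label{W}
\end{equation}
with $\cA=U+w'+2w\omega_z$ and $\cC=-2w/\sin\theta$. The remaining integrals are elementary. Using $w'+2w\omega_z=sz[2\sigma_1^2/\sigma^3+(1-s^2)/\sigma]$, we arrive at
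\begin{subequations}
\label{ABC}
\begin{align}
\cA&=sz\left[\frac{2\sigma_1^2}{\sigma^3}+\frac{7-10s^2-s^4}{4\sigma}+(1-s^2)\gamma\right]\nonumber\\
&\quad+\frac{2(1-3s^2)}{\sigma_1}\arctan(sz)\, ,\\
\cB&=2s^2z\left[\frac2\sigma+\gamma\right]+\frac{2s(3-s^2)}{\sigma_1}\arctan(sz)\, ,\\
\cC&=s\sin\theta\left[\frac{2\sigma_1}{\sigma^2}+\frac{1-s^2}{\sigma}\right].
\end{align}
\end{subequations}
Restoring units, with horizon area $A=8\pi Mr_+$, Eq.~(\ref{W}) reads
\begin{gather}
\DQ=-\frac{4\hbar}{3A}\int_HT_{ab}\,\ell^a\zeta^b\,dv\,dA\, ,\nonumber\\
\zeta=\frac{\cA}{\kappa}\,\ell-\cB\,\partial_\phi-\cC\,\partial_\theta\, .
\label{law}
\end{gather}
The vector field $\zeta$ is smooth, axisymmetric and mirror-odd, so it performs the projection of Sec.~\ref{sec:flux} automatically. Equation (\ref{law}) therefore holds for any distribution of infalling matter, with no symmetry assumed. If the source is concentrated on a worldline with momentum $p_a$, the integral tends to $-p_a\zeta^a$ at the crossing point. This proves (\ref{main}). The Appendix tests the result against a direct volume integration.

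The linear field of a small non-rotating BH is that of a point mass \cite{GW}. To apply (\ref{main}) to it we rely on the usual power counting of matched asymptotic expansions, which we do not turn into an error bound. The strong-field region can contribute only through pseudo-scalars built from local data. Along the worldline the first of these is quadratic in the tidal field, and contributes $O(q^3)$ in a time $M$. At the crossing point none can be built from $p$ and $\ell$ without the background curvature, which costs a factor $q^2$. The caustic region of the horizon \cite{HC} has area $O(mM)$ and is displaced by $O(m)$, so it too enters at order $q^2$, up to logarithms.

\subsection{Head-on collisions}

Let the body fall along the spin axis and enter at $\theta=0$. Then $L=p_\theta=0$, and
\begin{gather}
\frac{\DQ}{\hbar}=-\frac{E}{3\pi M}\,\frac{\cA_0}{\sqrt{1-\chi^2}}\, ,\label{headon}\\
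\cA_0=\frac{4s}{(1+s^2)^2}-\frac{s^3}{2}+\frac{2(1-3s^2)}{1+s^2}\arctan s\, .\nonumber
\end{gather}
The mirror-image collision, at $\theta=\pi$, gives the opposite value. This is the analytical counterpart of the Kerr--Schwarzschild collisions simulated in \cite{SGdR}. The limits of slow and fast rotation are
\begin{equation}
\frac{\DQ}{\hbar}\simeq\frac EM\times
\begin{cases}
-\dfrac{\chi}{\pi}\, ,&\chi\to0\, ,\\[3mm]
\dfrac{\pi-1}{6\pi\sqrt{1-\chi^2}}\, ,&\chi\to1\, .
\end{cases}
\label{limits}
\end{equation}

The two limits have opposite signs. Indeed, $\cA_0$ is positive at $s=0.80$ and negative at $s=0.85$, so the first-order effect vanishes at $\chi\approx0.98$, although that collision has no mirror symmetry. The orientation of the spin therefore does not fix the sign of $\DQ$. Beyond this point the effect grows like the inverse surface gravity. The growth can be trusted while the fractional increase of area, $2E/(M\sqrt{1-\chi^2})$, remains small.

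\subsection{Orbital mergers}

For a general plunge, $p_\theta$ is fixed up to a sign by Carter's constant $\mathcal Q$:
\begin{equation}
p_\theta^2=\mathcal Q-\cos^2\theta\left[a^2(m^2-E^2)+\frac{L^2}{\sin^2\theta}\right].
\end{equation}
The orbit thus enters (\ref{main}) only through its constants of motion and its polar phase at the horizon. The simulations of \cite{SGdR} showed an approximate cancellation between successive half-orbits. At first order in $q$ the earlier history drops out exactly, and a body that is scattered without being captured gives zero, however close it passes.

Equatorial orbits give zero, as mirror symmetry requires. An inclined orbit that happens to enter at the equator gives $\DQ/\hbar=-s(3+s^2)\,p_\theta/(6\pi Mr_+)$, which is non-zero for every $\chi\neq0$.

For slow rotation $\cA\simeq6sz$, $\cB=O(s^2)$ and $\cC\simeq3s\sin\theta$. To this order the orbit is a Schwarzschild geodesic, with total angular momentum $L_{\rm tot}$ and inclination $\iota$. If $\Phi$ is its phase at the horizon, measured from the ascending node, then $\cos\theta=\sin\iota\sin\Phi$ and $p_\theta\sin\theta=-L_{\rm tot}\sin\iota\cos\Phi$. Up to terms of order $\chi^2$,
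\begin{equation}
\frac{\DQ}{\hbar}=-\frac{\chi\sin\iota}{\pi}\left[\frac EM\sin\Phi-\frac{L_{\rm tot}}{8M^2}\cos\Phi\right].
\label{slow}
\end{equation}
The effect is proportional to the in-plane spin $\chi\sin\iota$, which is the component that makes the orbit precess.

We can now quantify the role of eccentricity. In units of $q\chi\sin\iota/\pi$, the maximum of (\ref{slow}) over $\Phi$ is $1$ for radial infall from rest. It is $\sqrt{155}/12\approx1.04$ for a body with the energy and angular momentum of the innermost stable circular orbit. Bodies with $E\le m$ that come from outside the potential barrier have $L_{\rm tot}<4mM$, so the supremum among them is $\sqrt5/2\approx1.12$. It is approached by parabolic orbits at the threshold of capture. Very eccentric mergers do give the largest effect, as anticipated in \cite{SGdR}, but in this regime the gain over a circular plunge is below $8\%$.

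\subsection{Spinning companions}

If the small body is a rotating BH, the power counting changes. Its spin $\vec\chi_2$ provides a pseudo-scalar $\vec\chi_2\cdot\hat n$, where $\hat n$ is the direction of the generators of the large horizon in the rest frame of the small BH. Since (\ref{anomaly}) is scale invariant, this term needs no power of $q$.

We compute it in the limit $q\to0$ at fixed $m$, adopting the description of Refs.~\cite{EM,EMZ}. The geometry is the Kerr metric of the small BH, with parameters $m$ and $a_2=m\chi_2$. The event horizon of the merger is the null surface that approaches a plane moving in the direction $\hat n$. The exterior is therefore the past of a point of future null infinity in that direction. For a plunge lasting a time of order $M$, the rest of the spacetime contributes only at order $q$, by the same matching argument as above. In this subsection all coordinates refer to the small BH, with the polar axis along $\vec\chi_2$ and a non-rotating azimuth.

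The exterior is mapped into itself by backward time translations, so it has the form $v<V(x)$, with $x=(r,z,\phi)$ and $r>r_+$. Let $\bar x$ be the mirror image of $x$, and define
\begin{equation}
\mathcal D(x)=V(x)-V(\bar x)\, .
\end{equation}
This is the amount by which light from $x$ precedes light from $\bar x$ on reaching a distant observer in the direction $\hat n$. It is bounded by a constant times $r$.\footnote{With $\Delta=r^2-2mr+a_2^2$, the function $t-\int dr\,[(r^2+a_2^2)^2-a_2^2\Delta]^{1/2}/\Delta$ has causal gradient and differs from $t-r_*$ by a bounded amount. This bounds from below the retarded time at which a signal arrives. An upper bound follows by moving out along a principal null ray to $\max(r,3m)$, going around at that radius, and moving out again. Both bounds are independent of the angles, and they differ by $O(r)$.} We integrate (\ref{kerr}) from a slice $v=v_0$, pair each point with its mirror image, and let $v_0\to-\infty$. Dominated convergence gives
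\begin{align}
\frac{\DQ}{\hbar}=\frac{m^2a_2}{\pi^2}&\int_{r_+}^\infty\!dr\int_0^1\!dz\int_0^{2\pi}\!d\phi\;\mathcal D\nonumber\\
&\times\frac{rz\,(3r^2-a_2^2z^2)(r^2-3a_2^2z^2)}{(r^2+a_2^2z^2)^5}\, .
\label{q0}
\end{align}

A mirror argument fixes the sign. Suppose that $\vec\chi_2\cdot\hat n>0$ and that $x$ has $z>0$. Any causal curve from $\bar x$ to the distant observer must cross the equatorial plane. Reflecting the part before the first crossing produces a causal curve from $x$ with the same departure and arrival times. Hence $\mathcal D\ge0$. Far away $\mathcal D=2rz\,\hat n_z+o(r)$, so $\mathcal D$ is positive on an open set. The remaining factor in (\ref{q0}) is positive if $r_+\ge\sqrt3\,a_2$, that is, if $\chi_2\le\sqrt3/2$. Reflecting $\hat n$ reverses $\mathcal D$, and $\mathcal D=0$ if $\hat n$ lies in the equatorial plane. We conclude that
\begin{equation}
\operatorname{sign}\DQ=\operatorname{sign}(\vec\chi_2\cdot\hat n)\qquad\text{for }\chi_2\le\frac{\sqrt3}{2}\, .
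\label{sign}
\end{equation}
In this regime the breaking of mirror symmetry, which Ref.~\cite{SGdR} identified as necessary, is also sufficient.

At leading order in $\chi_2$ we may use the Schwarzschild function $V(r,\psi)$, where $\psi$ is the angle from $\hat n$. It obeys $\partial_\psi V=-b$, with $b(r,\psi)$ the impact parameter of the fastest ray from that point. An integration by parts in $\psi$ gives
\begin{gather}
\DQ/\hbar=c_0\,\vec\chi_2\cdot\hat n+o(\chi_2)\, ,\nonumber\\
c_0=\frac{3m^3}{\pi}\int_{2m}^\infty\frac{dr}{r^5}\int_0^\pi d\psi\,\sin^2\psi\;b(r,\psi)\, .
\label{c0}
\end{gather}
Along the ray, $u=1/r$ satisfies $d^2u/d\psi^2+u=3mu^2$, with $u=0$ and $du/d\psi=1/b$ at $\psi=0$. Therefore
\begin{equation}
u(\psi)=\frac{\sin\psi}{b}+3m\!\int_0^\psi\!\sin(\psi-\tilde\psi)\,u(\tilde\psi)^2\,d\tilde\psi\, ,
\end{equation}
and $b>r\sin\psi$ for $0<\psi<\pi$. On the other hand, $b\le r/\sqrt{1-2m/r}$ for $r\ge3m$, and a ray escapes from $r<3m$ only if $b<3\sqrt3\,m$. Inserting these bounds in (\ref{c0}),
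\begin{equation}
\frac1{6\pi}<c_0<\frac32\left[\frac2{15}-\frac1{5\sqrt3}+\frac{65\sqrt3}{1728}\right]<\frac18\, .
\label{bounds}
\end{equation}

It is instructive to combine the two regimes. For a head-on collision from rest, at linear order in the spins, symmetry requires
\begin{equation}
\DQ/\hbar=\big[\lambda(1/q)\,\vec\chi_2-\lambda(q)\,\vec\chi\,\big]\cdot\hat n
\end{equation}
for a single function $\lambda$, with $\hat n$ pointing from the BH of mass $M$ to its companion. Equations (\ref{limits}) and (\ref{c0}) determine both ends of this function: $\lambda\simeq q/\pi$ for $q\to0$, and $\lambda\to c_0$ for $q\to\infty$. The two calculations are independent and give the same sign. The equal-mass collision of \cite{PRL}, with opposite spins of magnitude $0.63$, gave $0.07$. This corresponds to $|\lambda(1)|\approx0.06$, of the same size as $c_0$. The comparison is only indicative, since the numerical slices extend inside the horizons.

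%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions and further applications}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have evaluated the full Chern-Pontryagin integral of BH mergers at leading order in the mass ratio. In linear theory it obeys the flux law (\ref{law}). Like the changes in mass and angular momentum, it is fixed by the stress tensor that crosses the horizon. For a spinning companion it is given by (\ref{q0}), with the sign (\ref{sign}) and the bounds (\ref{bounds}).

These results establish a hierarchy. The spin of the small BH contributes at order $q^0$, and that of the large BH at order $q$. Both $V_{\rm GW}$ and the recoil velocity are quadratic in the wave amplitude, and start at order $q^2$. The dominance of the horizon seen in equal-mass simulations thus becomes parametric at small $q$. It also follows that the linear relation between $V_{\rm GW}$ and the kick \cite{Leong} cannot extend to the total $\DQ$. In a population of mergers, the capture of a very light spinning BH can matter as much as a merger of equal masses.

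Several questions remain open. We have not obtained a formula for comparable masses, nor the sign of (\ref{q0}) for $\chi_2>\sqrt3/2$. A radiation-driven inspiral lasts of order $1/q$ cycles, and we have not estimated the second-order flux accumulated over that time. Finally, our results concern the geometrical integral in (\ref{anomaly}), and do not determine how much of the anomalous charge reaches a distant detector as photons.

Because they are geometrical, the results apply with a different prefactor to the gravitational chiral anomaly of massless fermions. Equation (\ref{law}) also covers continuous accretion. A flow that steadily favours one hemisphere of the BH generically produces a Chern-Pontryagin that grows in proportion to the accreted mass.

\appendix
\section{Assessment of the result}

We check the sign and normalization of (\ref{law}) in an example where the volume integral can be done directly, without the boundary formulas of Sec.~\ref{sec:flux}. Consider the time reverse of Kinnersley's photon rocket \cite{Kinnersley}, to first order in a rapidity $\eta(v)$ that goes from $0$ to $\eta_f$:
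\begin{align}
ds^2=&-\Big(1-\frac{2M}{r}+2r\dot\eta z\Big)dv^2+2\,dv\,dr\nonumber\\
&+r^2(1-2\eta z)\,d\Omega^2\, .
\end{align}
The BH absorbs radial null dust with $dE/d\Omega=-3M\eta_fz/4\pi$. A spherical inflow can be added to make the density positive, without affecting the result. The event horizon lies at $r=2M+\delta r$, where $2\,\delta\dot r=\delta r/2M+4M\dot\eta z$. Hence
\begin{equation}
\int\delta r\,dv=-8M^2\eta_f\,z\, .
\end{equation}

Now add a small spin along the axis, within the family of twisting, algebraically special pure radiation metrics \cite{Stephani}. In this family $\RR\propto{\rm Im}\,\Psi_2^2$, with $\Psi_2=-(M+iN)/(r+i\tau)^3$. To linear order in the spin, the twist $\tau$ is a Laplacian on the spheres of constant $v$ and $r$, and $N=\tau+\frac12\nabla^2\tau$, with $\nabla^2$ the Laplacian of these spheres rescaled to unit curvature. Both have zero mean, so $\RR$ integrates to zero on each complete sphere. The only contribution comes from the displacement of the horizon. Using (\ref{kerr}) at $r=2M$,
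\begin{align}
\int d^4x\sqrt{-g}\;\RR&=\oint d\Omega\;\frac{9a\,z}{M^3}\int\delta r\,dv\nonumber\\
&=-96\pi\chi\,\eta_f\, ,
\end{align}
and so $\DQ/\hbar=\chi\eta_f/\pi$. For slow rotation the flux law (\ref{law}) predicts
\begin{equation}
\frac{\DQ}{\hbar}=-\frac{\chi}{\pi M}\oint d\Omega\;z\,\frac{dE}{d\Omega}=\frac{\chi\,\eta_f}{\pi}\, ,
\end{equation}
in agreement with the direct integration.

\begin{thebibliography}{99}

\bibitem{Parker} L.~Parker, Phys. Rev. Lett. {\bf 21}, 562 (1968).

\bibitem{Hawking} S.~W.~Hawking, Commun. Math. Phys. {\bf 43}, 199 (1975).

\bibitem{AdRNS} I.~Agullo, A.~del Rio and J.~Navarro-Salas, Phys. Rev. Lett. {\bf 118}, 111301 (2017); Phys. Rev. D {\bf 98}, 125001 (2018).

\bibitem{PRL} A.~del Rio, N.~Sanchis-Gual, V.~Mewes, I.~Agullo, J.~A.~Font and J.~Navarro-Salas, ``Spontaneous creation of circularly polarized photons in chiral astrophysical systems,'' Phys. Rev. Lett. {\bf 124}, 211301 (2020), arXiv:2002.01593.

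\bibitem{dR21} A.~del Rio, ``Chiral anomalies induced by gravitational waves,'' arXiv:2106.08350.

\bibitem{SGdR} N.~Sanchis-Gual and A.~del Rio, ``Precessing binary black holes as engines of electromagnetic helicity,'' arXiv:2303.15534.

\bibitem{CB25} J.~Calder\'on Bustillo, A.~del Rio, N.~Sanchis-Gual, K.~Chandra and S.~H.~W.~Leong, Phys. Rev. Lett. {\bf 134}, 031402 (2025), arXiv:2402.09861.

\bibitem{CB26} J.~Calder\'on Bustillo, A.~del Rio, N.~Sanchis-Gual and K.~Chandra, arXiv:2606.17752.

\bibitem{Leong} S.~H.~W.~Leong, A.~Florido Tom\'e, J.~Calder\'on Bustillo, A.~del R\'io and N.~Sanchis-Gual, arXiv:2501.11663.

\bibitem{Faye} G.~Faye and A.~Seraj, ``Gyroscopic gravitational memory from quasi-circular binary systems,'' arXiv:2409.02624.

\bibitem{Frolov} V.~P.~Frolov, A.~Koek, J.~Pinedo Soto and A.~Zelnikov, ``Chiral anomalies in black hole spacetimes,'' arXiv:2212.11320.

\bibitem{HH} S.~W.~Hawking and J.~B.~Hartle, Commun. Math. Phys. {\bf 27}, 283 (1972).

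\bibitem{GaoWald} S.~Gao and R.~M.~Wald, Phys. Rev. D {\bf 64}, 084020 (2001).

\bibitem{PrabhuStein} K.~Prabhu and L.~C.~Stein, Phys. Rev. D {\bf 98}, 021503 (2018).

\bibitem{YSY} K.~Yagi, L.~C.~Stein and N.~Yunes, ``Challenging the presence of scalar charge and dipolar radiation in binary pulsars,'' arXiv:1510.02152.

\bibitem{Donnay} L.~Donnay, G.~Giribet, H.~A.~Gonz\'alez and A.~Puhm, ``Black hole memory effect,'' arXiv:1809.07266.

\bibitem{RahmanWald} A.~A.~Rahman and R.~M.~Wald, ``Black hole memory,'' arXiv:1912.12806.

\bibitem{EM} R.~Emparan and M.~Mart\'inez, ``Exact event horizon of a black hole merger,'' arXiv:1603.00712.

\bibitem{EMZ} R.~Emparan, M.~Mart\'inez and M.~Zilh\~ao, ``Black hole fusion in the extreme mass ratio limit,'' arXiv:1708.08868.

\bibitem{Bott} R.~Bott, Michigan Math. J. {\bf 14}, 231 (1967).

\bibitem{Damour} T.~Damour, in {\it Proceedings of the Second Marcel Grossmann Meeting on General Relativity}, edited by R.~Ruffini (North-Holland, 1982), p.~587.

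\bibitem{GJ} E.~Gourgoulhon and J.~L.~Jaramillo, Phys. Rep. {\bf 423}, 159 (2006).

\bibitem{GW} S.~E.~Gralla and R.~M.~Wald, Class. Quantum Grav. {\bf 25}, 205009 (2008).

\bibitem{HC} R.~Hamerly and Y.~Chen, ``Event horizon deformations in extreme mass-ratio black hole mergers,'' arXiv:1007.5387.

\bibitem{Kinnersley} W.~Kinnersley, Phys. Rev. {\bf 186}, 1335 (1969).

\bibitem{Stephani} H.~Stephani, D.~Kramer, M.~MacCallum, C.~Hoenselaers and E.~Herlt, {\it Exact Solutions of Einstein's Field Equations}, 2nd ed. (Cambridge University Press, 2003), Chaps.~27--30.

\end{thebibliography}

\end{document}
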